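\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\e{\varepsilon}
\def\OO{\mathcal O}
\def\ad{\operatorname{ad}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\title{Poincar\'e-Pontryagin functions satisfy Fuchs equations of
uniformly bounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\noindent 2020 MSC numbers: 34C07, 34C08, 12H05
\begin{abstract}
We prove that the first non-vanishing Poincar\'e-Pontryagin function of a
polynomial foliation
$$df-\e\,\omega=0$$
satisfies a Fuchs equation of bounded order and is a combination of iterated
integrals of bounded length, the bounds being independent of $\omega$. For real
ovals they depend only on the degree of $f$.
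\end{abstract}

\section{Statement of the result}
Let $f\in\C[x,y]$ be a non-constant polynomial, $\Delta$ its finite set of
atypical values, and $\gamma(t)\subset f^{-1}(t)$ a continuous family of closed
loops, defined for $t$ near $t_0\notin\Delta$. Consider the perturbed foliation
\begin{equation}\label{eq}
df-\e\,\omega=0,
\end{equation}
where $\omega$ is a polynomial one-form of any degree, whose coefficients may
depend analytically on $\e$. We place the base points of the loops on a complex
line $\sigma$, transversal there to the fibers, and use $t=f|_\sigma$ as a local
coordinate. The holonomy of (\ref{eq}) along $\gamma$, which we assume to be
different from the identity, has an expansion
$$
{\cal P}_\gamma(t,\e)=t+\e^kM_k(t)+O(\e^{k+1}),\qquad M_k\not\equiv0 .
$$
The zeros of the Poincar\'e-Pontryagin (or Melnikov) function $M_k$ control the
limit cycles born from the family $\gamma(t)$.

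Gavrilov \cite{gav} proved that $M_k$ is a combination of iterated integrals of
length at most $k$, and that it satisfies a Fuchs equation. For the least order
$n$ of such an equation he obtained $n\le r^k$, where
$r=\dim H_1(f^{-1}(t_0),\C)$. He asked whether $n$ is bounded uniformly in $k$,
and observed that $n\le r$ in the examples known to him. Our main result answers
this question, with no hypothesis on $f$ or $\gamma$.

\begin{theorem}\label{main}
There are integers $N$ and $\ell$, depending only on $f$ and $\gamma$, with the
following properties.
\begin{itemize}
\item[(i)] For every perturbation (\ref{eq}), the function $M_k$ satisfies a
linear differential equation of Fuchs type of order at most $N$.
\item[(ii)] There are iterated integrals $I_1,\dots,I_s$, $s\le N$, of
polynomial one-forms along $\gamma(t)$, of length at most $\ell$, such that for
every perturbation (\ref{eq})
$$M_k=R_1I_1+\dots+R_sI_s$$
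with suitable rational functions $R_j$ on the line $\sigma$.
\item[(iii)] If $f$ is real and $\gamma(t)$ is a family of real ovals, then $N$
and $\ell$ can be chosen to depend only on $\deg f$.
\end{itemize}
\end{theorem}

Bounds independent of $\omega$ were known under topological assumptions. Let $F$
be the fundamental group of the fiber and $G$ the normal subgroup generated by
the monodromy orbit of $\gamma$. Gavrilov and Iliev \cite{gi} bounded $n$ by the
rank of $G/(G,F)$. Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera
\cite{mnop1} bounded the length by the {\em orbit depth}, the least $j$ such that
$G\cap F_{j+1}\subset(G,F)$, where $F_j$ is the lower central series. The same
authors then found that the orbit depth is infinite for the ovals of
$(x^2-1)(y^2-1)$, so that no bound results in this case \cite{mnop2}. They
conjectured that the orbit depth is the optimal bound, and hence that this example
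has perturbations of arbitrarily large length. Theorem \ref{main} disproves that
conjecture.

The closest general result is in \cite{mnop4}. There the holonomy is expressed
through universal differential polynomials, and the Ritt-Raudenbush theorem is
used to show that, for every $c$, the length of $M_k$ relative to $G$ is at most
$k-c$ once $k$ is large. We use the same universal expressions. The
Ritt-Raudenbush theorem controls the zeros of differential polynomials, whereas a
bound independent of $k$ requires control of their orders of vanishing in $\e$.
This is provided by Theorem \ref{finite} in section \ref{sfinite}, from which
Theorem \ref{main} is deduced in section \ref{sproof}. The known facts that we use
are collected in Appendix A.

The proof is not effective and gives no value for $N$ in general. In Appendix B we
show that one cannot take $N=r$, even for real ovals and $k=2$, and that (iii)
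fails for arbitrary complex loops. We also find the optimal constants for
$(x^2-1)(y^2-1)$: the largest order is $4$ and the largest length is $3$.

\section{A finiteness theorem for differential power series}\label{sfinite}
The notation of this section is independent of the preceding one. Let $K\supset\C$
be a differential field whose derivation vanishes on $\C$. Put $\OO=K[[\e]]$, with
the derivation acting on the coefficients. For $z\in\OO$ let $v(z)$ be its order in
$\e$ and $\bar z\in K$ its constant term.

By a {\em series} we mean an element of $\C\{Z\}[[\e]]$, where $Z$ is a finite
tuple of indeterminates and $\C\{Z\}$ is the ring of polynomials in $Z$ and all
its derivatives. A series can be evaluated at a tuple from $\OO$, and series can
be substituted into one another. A non-empty countable family of series is
{\em null} if, for each $s$, all but finitely many of its members are divisible
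by $\e^s$.

\begin{theorem}\label{finite}
For every null family $w_1,w_2,\dots$ there is an integer $N$ such that, for every
tuple $z$ from $\OO$ and every $j>N$ with $w_j(z)\ne0$,
$$v(w_j(z))>\min_{i\le N}v(w_i(z)).$$
\end{theorem}

When no derivatives occur, this is a form of the strong Noetherian property of
power series, see \cite{cl}. In our case the ring is not Noetherian, and a single
series may involve derivatives of unbounded order. The plan of the proof, which is
to extend first the residue field and then to adjoin an element of least order,
comes from the theory of valued differential fields \cite{sca,adh}. The way in
which multiplicities are lowered in Lemma \ref{immediate} is the classical device
of maximal contact.

It is enough to prove that for every null family
\begin{equation}\label{weak}
\mbox{there is $N$ such that, for all $z$, $\ \min_jv(w_j(z))$ is attained at some
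$j\le N$.}
\end{equation}
Indeed, choose integers $0\le e_1\le e_2\le\dots$ tending to infinity so slowly
that $(\e^{-e_j}w_j)$ is still a null family. If (\ref{weak}) holds for this family
with the constant $N_0$, then the theorem holds for any $N$ with
$e_{N+1}>e_{N_0}$.

We may enlarge $K$. After adjoining solutions repeatedly, we may therefore suppose
that every non-zero linear differential operator over $K$ maps $K$ onto $K$. For a
single indeterminate $X$ we write $X_i$ for its $i$th derivative, $X^\beta$ for a
monomial in the $X_i$, and $\partial^\beta$ for the corresponding partial
derivative. We need the following standard form of Hensel's lemma.

\begin{lemma}\label{hensel}
Let $h\in K\{X\}[[\e]]$ and $x\in\OO$. Suppose that $v(h(x))>0$ and that
$(\partial\bar h/\partial X_i)(\bar x)\ne0$ for some $i$. Then $h(b)=0$ for some
$b\in\OO$ with $v(x-b)\ge v(h(x))$.
\end{lemma}
{\bf Proof.} Put $Ly=\sum_i(\partial\bar h/\partial X_i)(\bar x)\,y^{(i)}$. For
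$y\in K$ and $s\ge1$ we have $h(x+\e^sy)=h(x)+\e^sLy+O(\e^{s+1})$. As $L$ is onto,
a correction with $s=v(h(x))$ raises the order of $h(x)$. The successive
corrections converge to $b$. $\Box$

\subsection{Good subrings of an ultrapower}
Fix a non-principal ultrafilter on $\N$. ``For almost all $\nu$'' means for all
$\nu$ in some member of it. For a set $E$, let $E^*$ be the set of sequences
$(a^\nu)$ in $E$, two sequences being identified if they agree for almost all
$\nu$. Then $K^*$ is a differential field, $\OO^*$ is a valuation ring with
valuation $v$, and $a\mapsto\bar a$ maps $\OO^*$ onto $K^*$ with kernel
$\e\OO^*$.

A {\em power of $\e$} is an element $\delta=(\e^{s_\nu})$ with
$s_\nu\in\N\cup\{\infty\}$, where $\e^\infty=0$. It has derivative zero and belongs
to $R_0=\C[[\e]]^*$. For two families of series we write
$$w_j(a)\doteq u_j(b)$$
if, for almost all $\nu$, the equalities $w_j(a^\nu)=u_j(b^\nu)$ hold {\em for all
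$j$ simultaneously}.

\begin{definition}
A ring $R$ with $R_0\subset R\subset\OO^*$ is good if
\begin{itemize}
\item[(a)] $w(a)\in R$ for every series $w$ and every tuple $a$ from $R$;
\item[(b)] the image $\bar R$ of $R$ in $K^*$ is a field;
\item[(c)] for every null family $(w_j)$ and every tuple $a$ from $R$ there are a
power $\delta$ of $\e$, a null family $(u_j)$ and a tuple $b$ from $R$ such that
$w_j(a)\doteq\delta\,u_j(b)$, and $v(u_j(b))=0$ for some $j$.
\end{itemize}
\end{definition}
We shall prove that $\OO^*$ itself is good.

Let $R$ be good. A {\em series over $R$} is an expression $w(a,X)$, where $w$ is a
series and $a$ is a tuple from $R$. Its reduction modulo $\e$ is a polynomial
$\bar w\in\bar R\{X\}$. A {\em null family over $R$} is defined in the same way,
with one tuple $a$ for all its members. Note that the family
$w_j=\sum_\beta w_{j\beta}(Z)X^\beta$ is null if and only if the family of all the
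coefficients $w_{j\beta}$ is null. Applying (c) to a single element, and then to
such a family of coefficients, we obtain two further properties.
\begin{itemize}
\item[(d)] If $p\in R$, and $\delta\ne0$ is a power of $\e$ with
$v(\delta)\le v(p)$, then $p/\delta\in R$.
\item[(e)] Every null family over $R$ can be written as
$w_j(X)\doteq\delta\,g_j(X)$, where $(g_j)$ is a null family over $R$ and some
$\bar g_j$ is non-zero. Here $v(\delta)$ is the least order of a coefficient of the
$w_j$. The $g_j$ involve only those $X_i$ which occur in the $w_j$.
\end{itemize}

\begin{lemma}\label{base}
The ring $R_0$ is good.
\end{lemma}
{\bf Proof.} Only (c) needs an argument. The elements of $R_0$ have derivative
zero, so we may suppose that the $w_j$ lie in the Noetherian ring $\C[Z][[\e]]$.
Let $w_1,\dots,w_p$ generate the same ideal as the whole family. By the Artin-Rees
lemma $w_j=\sum_{i\le p}q_{ji}w_i$ with a null family $(q_{ji})$. For $j\le p$ we
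take the trivial representation. Let $\delta$ be the power of $\e$ with
$v(\delta)=\min_{i\le p}v(w_i(a))$. Put $b_i=w_i(a)/\delta$, or $b_i=1$ if
$\delta=0$. Then $w_j(a)\doteq\delta\sum_iq_{ji}(a)b_i$, and the sum has order zero
for some $j\le p$. $\Box$

\subsection{Extensions of good rings}
\begin{lemma}\label{residue}
If $R$ is good and $\xi\in K^*$, then there is a good ring $R_1\supset R$ with
$\xi\in\bar R_1$.
\end{lemma}
{\bf Proof.} Write $\xi_i$ for the derivatives of $\xi$. Let $m$ be the first index
for which $\xi_m$ is algebraic over $\bar R(\xi_i:i<m)$, and let $m=\infty$ if there
is none. We order monomials lexicographically, with $X_0<X_1<\dots<Y$. A polynomial
in the $X_i$, $i<m$, is called monic if its leading coefficient is $1$.

If $m=\infty$, let $x\in\OO^*$ be any lift of $\xi$ and put $h_0=1$. In this case
everything said below about $P$ and $X_m$ is to be omitted. If $m<\infty$, let $D$
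be the degree of the minimal polynomial of $\xi_m$. Take a B\'ezout identity
between this polynomial and its derivative, clear all denominators by one monic
polynomial, and lift the coefficients to $R$. By (d) we obtain a monic $h_0$ and
$P,B_1,B_2,B_3\in R[X_0,\dots,X_m]$ such that $\bar P(\xi)=0$,
\begin{equation}\label{bezout}
P=h_0X_m^D+(\mbox{lower powers of }X_m),\qquad
B_1\frac{\partial P}{\partial X_m}+B_2P=h_0^2-\e B_3 .
\end{equation}
Lemma \ref{hensel}, applied for almost all $\nu$, gives $x\in\OO^*$ with
$\bar x=\xi$ and $P(x)=0$.

For a monic polynomial $h$ over $R$ put $H=h_0h$ and $y=1/H(x)\in\OO^*$. Let $R_h$
be the ring of all values $w(a,x,y)$, where $w$ is a series and $a$ a tuple from
$R$. These rings form a directed system, because $R_h\subset R_{h\tilde h}$. Their
union $R_1$ satisfies (a).

Consider a null family $w_j(a,x,y)$ in one of the $R_h$. By (\ref{bezout}),
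$$
\Big(\frac{\partial P}{\partial X_m}(x)\Big)^{-1}
=B_1(x)\sum_{s\ge0}\e^sB_3(x)^s\,(h(x)y)^{2s+2}.
$$
Hence, by differentiating the relations $P(x)=0$ and $yH(x)=1$ repeatedly, we can
eliminate from the $w_j$ all $x^{(i)}$ with $i>m$ and all derivatives of $y$. The
relations $h(x)yP(x)=0$ and $yH(x)=1$ then allow us to lower the degree in
$x^{(m)}$ below $D$. Finally, division by $YH-1$ removes the monomials which are
divisible by the leading monomial of $YH$. Call the remaining monomials reduced.
These operations preserve divisibility by $\e^s$, and they are valid for every
$\nu$ for which the two initial relations hold. Thus
$$
w_j(a,x,y)\doteq\sum_{\beta\ {\rm reduced}}w_{j\beta}(a,e)\,\beta(x,y),
$$
where $(w_{j\beta})$ is a null family and $e$ is the tuple of coefficients of
$P,B_i,h_0,h$.

This shows that $\bar R_1=\bar R(\xi_i:i<m)[\xi_m]$, which is a field. The residues
of the reduced monomials $\beta(x,y)$ are linearly independent over $\bar R$.
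Indeed, $\xi_m$ has degree $D$, the $\xi_i$ with $i<m$ are algebraically
independent, and the leading monomial of a non-zero multiple of $Y\bar H-1$ is not
reduced. Now use (c) in $R$ to write $w_{j\beta}(a,e)\doteq\delta\,u_{j\beta}(b)$.
By the linear independence, one of the sums $\sum_\beta u_{j\beta}(b)\beta(x,y)$ has
non-zero residue. This is (c) for $R_1$. $\Box$

\begin{lemma}\label{immediate}
If $R$ is good, $\bar R=K^*$ and $R\ne\OO^*$, then $R$ is strictly contained in a
good ring.
\end{lemma}
{\bf Proof.} We say that $x\in\OO^*$ is {\em linear of order $m$} if $h(x)=0$ for
some series $h$ over $R$ with
$$\bar h=c+c_0X_0+\dots+c_mX_m,\qquad c_m\ne0 .$$
Choose $x\notin R$ linear of the least possible order $m$. If no element outside
$R$ is linear, take any $x\notin R$ and put $m=\infty$. In both cases
\begin{equation}\label{minimal}
\mbox{every linear element of order less than $m$ belongs to $R$.}
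\end{equation}

A {\em rescaling} of $x$ is an element $u\in\OO^*$ such that $x=b+\delta u$, with
$b\in R$ and $\delta$ a non-zero power of $\e$. No rescaling belongs to $R$. By (d),
of any two rescalings one is a rescaling of the other. Hence the values $w(u)$,
where $u$ is a rescaling of $x$ and $w$ is a series over $R$, form a ring $R_1$
which contains $x$ and satisfies (a) and (b). It remains to prove (c) for the values
$w_j(u_0)$ of a null family over $R$ at a rescaling $u_0$.

\medskip
{\em Step 1. We may suppose that the $w_j$ involve only the $X_i$ with $i<m$.}

Let $m<\infty$, let $h$ be as above, and let $x=b+\delta u_0$. Since $\delta'=0$,
Taylor's formula gives $h(b+\delta X)=h(b)+\delta h_1(X)$, where $h_1$ is a series
over $R$ and $\bar h_1=\sum c_iX_i$. The element $h(b)/\delta=-h_1(u_0)$ belongs to
$R$ by (d), so $u_0$ is linear of order $m$. Multiplying its equation by a lift of
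$1/c_m$ and using (d) again, we bring it to the form
\begin{equation}\label{solved}
u_0^{(m)}=L(e;u_0,\dots,u_0^{(m-1)})+\e\,g(e,u_0),
\end{equation}
where $e$ is a tuple from $R$, $L$ is a polynomial and $g$ is a series.

By means of (\ref{solved}) and its derivatives, any series can be replaced by a
polynomial free of the $X_i$ with $i\ge m$, plus $\e$ times another series. We treat
the latter series in the same way, and so on. The process converges and preserves
divisibility by $\e^s$. It does not change the value at $u_0^\nu$, for any $\nu$ for
which (\ref{solved}) holds. This proves the claim.

\medskip
{\em Step 2. Lowering the multiplicity.}

Consider all representations
$$w_j(u_0)\doteq\delta_0\,g_j(u),$$
where $u$ is a rescaling of $x$, $\delta_0$ is a power of $\e$, and $(g_j)$ is a null
family over $R$ in the $X_i$, $i<m$, with some $\bar g_j\ne0$. They exist by Step 1
and (e). Let $d$ be the least multiplicity of the polynomials $\bar g_j$ at the point
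$(\bar u,\bar u',\dots)$, and choose a representation for which $d$ is minimal. If
$d=0$, then (c) holds. We suppose that $d\ge1$ and derive a contradiction.

Let $g$ be a member of the family of multiplicity $d$, and let $Q$ be the
homogeneous part of degree $d$ of $\bar g(\bar u+X)$. Choose $\alpha$ with
$|\alpha|=d-1$ such that the linear form $\Lambda=\partial^\alpha Q$ is non-zero, and
put $q=\partial^\alpha g$. Then $\bar q(\bar u+X)$ equals $\Lambda(X)$ plus terms of
higher degree. Lemma \ref{hensel} gives $b\in\OO^*$ with
$$q(b)=0,\qquad v(u-b)\ge v(q(u))>0 .$$
As $\bar R=K^*$, we can write $b=b_0+\e b_1$ with $b_0\in R$. The element $b_1$ is a
zero of $\e^{-1}q(b_0+\e X)$. This is a series over $R$ whose reduction is $\Lambda$
plus a constant. By (\ref{minimal}) we get $b_1\in R$, and hence $b\in R$.

It follows that $u=b+\delta u_1$, where $\delta\ne0$ is a power of $\e$,
$v(\delta)=v(u-b)>0$, and $u_1$ is a rescaling of $x$. The residue of $q(u)/\delta$ is
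$\Lambda(\bar u_1)$. Since $v(q(u))\le v(\delta)$, we conclude that
\begin{equation}\label{nonzero}
\Lambda(\bar u_1)\ne0 .
\end{equation}
Now apply (e) to the rescaled family:
$$
g_j(b+\delta X)=\sum_\beta\delta^{|\beta|}\,\frac{\partial^\beta g_j(b)}{\beta!}\,
X^\beta\doteq\delta_1\,G_j(X).
$$
This gives a new representation $w_j(u_0)\doteq\delta_0\delta_1G_j(u_1)$. As $Q\ne0$,
we have $v(\delta_1)\le d\,v(\delta)$.

If the inequality is strict, then all the $\bar G_j$ have degree less than $d$, and a
non-zero one has multiplicity less than $d$ at $\bar u_1$. If equality holds, let $G$
be the member corresponding to $g$. Then $\bar G$ has degree $d$ and leading form
$Q$, and its coefficient of $X^\alpha$ vanishes because $q(b)=0$. Thus
$\partial^\alpha\bar G=\Lambda$, and by (\ref{nonzero}) the multiplicity of $\bar G$
at $\bar u_1$ is at most $d-1$. Both cases contradict the choice of $d$. $\Box$

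\medskip\noindent
{\bf Proof of Theorem \ref{finite}.} The union of a chain of good rings is good. By
Lemma \ref{base} and Zorn's lemma there is a maximal good ring, and by Lemmas
\ref{residue} and \ref{immediate} it is $\OO^*$.

Suppose that (\ref{weak}) fails. For each $\nu$ choose $z^\nu$ such that
$\min_jv(w_j(z^\nu))$ is not attained at any $j\le\nu$. Apply (c) to $z=(z^\nu)$, and
let $j_0$ be an index with $v(u_{j_0}(b))=0$. For almost all $\nu$ we have
$$v(w_{j_0}(z^\nu))=v(\delta^\nu)\le v(w_j(z^\nu))\quad\mbox{for all }j .$$
In particular this holds for some $\nu\ge j_0$, contrary to the choice of $z^\nu$.
$\Box$

\section{Proof of Theorem \ref{main}}\label{sproof}
We first show that $M_k$, as a function of the loop, factors through a
finite-dimensional space which does not depend on the perturbation. This gives (i).
We then deduce the integral representation (ii), and finally the uniformity (iii).

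\subsection{The order of the equation}\label{sorder}
Put $U=\C^2\setminus f^{-1}(\Delta)$. Let $S$ be a connected component of
$f^{-1}(t_0)$, with a base point and a transversal at this point. The group
$F=\pi_1(S)$ is free, with generators $\alpha_1,\dots,\alpha_\rho$.

Let $\Gamma\subset F$ be the set of loops which are freely homotopic to
$\gamma(t_0)$ in $U$. The map $f:U\to\C\setminus\Delta$ is a fibration and
$\pi_2(\C\setminus\Delta)=0$. Hence $\Gamma$ consists of the loops in $S$ obtained by
transporting $\gamma(t_0)$ along closed paths in $\C\setminus\Delta$. Let $J$ be the
augmentation ideal of the group algebra $\C[F]$, and let $V\subset J$ be the span of
the elements $g-1$, $g\in\Gamma$.

By (A1) of Appendix A, every $g\in\Gamma$ has holonomy
${\cal P}_g=t+\e^kM(g)+O(\e^{k+1})$. We extend $g-1\mapsto M(g)$ to a linear map $M$
from $V$ to the field $K$ of germs of meromorphic functions at $t_0$.

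\begin{proposition}\label{depth}
There is an integer $\ell$, depending only on the pair $(F,\Gamma)$ up to
isomorphism, such that $M$ vanishes on $V\cap J^{\ell+1}$ for every perturbation
(\ref{eq}).
\end{proposition}
{\bf Proof.} Write ${\cal P}_{\alpha_i}=t+\e z_i$ with $z_i\in K[[\e]]$. The
substitutions $\varphi\mapsto\varphi\circ{\cal P}_g$ form a representation of $F$ on
$K[[\e]]$. By Taylor's formula, $\alpha_i$ acts by the value at $Z=z$ of the operator
$$H_i=\sum_{p\ge0}\frac{(\e Z_i)^p}{p!}\,\partial^p,\qquad\partial=\frac{d}{dt}.$$
As in \cite{mnop4}, we treat $Z_1,\dots,Z_\rho$ as differential indeterminates. The
$H_i$ act on $\C[[\e]]\,t\oplus\C\{Z\}[[\e]]$ and are congruent to the identity modulo
$\e$. They are therefore invertible and define a representation $q\mapsto H_q$ of
$\C[F]$.

For $q\in J$ put $w_q=H_q(t)$. This is a series which depends linearly on $q$ and
does not depend on the perturbation. It is divisible by $\e^j$ when $q\in J^j$. Since
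${\cal P}_g-t=w_{g-1}(z)$, we have
\begin{equation}\label{leading}
w_q(z)=\e^kM(q)+O(\e^{k+1})\qquad\mbox{for all }q\in V .
\end{equation}

We claim that there is $\ell$ such that, for all tuples $z$ from $K[[\e]]$ and all
integers $k$, the inequalities $v(w_q(z))\ge k$ for all $q\in V$ imply
$v(w_q(z))>k$ for all $q\in V\cap J^{\ell+1}$. If not, for every $j$ there are
$q_j\in V\cap J^j$ and a tuple $z^j$ such that
$$v(w_{q_j}(z^j))=\min_{q\in V}v(w_q(z^j))<\infty .$$
The family $(w_{q_j})$ is null, so this contradicts Theorem \ref{finite} for large
$j$. The claim involves only $F$ and $\Gamma$, and together with (\ref{leading}) it
proves the proposition. $\Box$

\medskip
Take one $\ell$ for all the components $S$. The determinations of $M_k$ near $t_0$
lie in the sum of the corresponding spaces $M(V)$, and
$$\dim M(V)\le\dim J/J^{\ell+1}=\rho+\rho^2+\dots+\rho^\ell .$$
The numbers $\rho$ add up to $r$. By (A3), part (i) of Theorem \ref{main} holds with
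$N=r+r^2+\dots+r^\ell$.

\medskip\noindent
{\bf Remark.} The same series give an explicit estimate for all loops, which is
better than $r^k$ for $r\ge2$ and large $k$:
$$n\le\exp\big(2\pi\sqrt{rk/3}\,\big).$$
Give $Z_i^{(p)}$ the weight $p+1$. The coefficient of $\e^j$ in $w_q$ has weight
$2j-1$. By (\ref{leading}), $n$ is at most the number of monomials of weight at most
$2k$ in $r$ differential indeterminates. For every $s>0$ this number is at most
$e^{2ks}\prod_{p\ge1}(1-e^{-ps})^{-r}\le\exp(2ks+\pi^2r/(6s))$. It remains to minimize
over $s$.

\subsection{The length of the iterated integrals}\label{slength}
Let now $S$ be the component containing $\gamma(t_0)$, with base point
$P_0\in\sigma$. Let $\sigma^\circ\subset\sigma\cap U$ be the set of points at which
$\sigma$ is transversal to the fibers. Its complement in $\sigma$ is finite. Moving the
base point along a closed path in $\sigma^\circ$ induces an automorphism of $F$ which
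preserves $\Gamma$. It therefore acts on $W=V/(V\cap J^{\ell+1})$.

Choose $g_1,\dots,g_s\in\Gamma$ such that the $g_i-1$ form a basis of $W$. By (A2)
there are iterated integrals $I_1,\dots,I_s$ of polynomial one-forms, of length at most
$\ell$, such that $D=\det(I_j(g_i))$ does not vanish at $P_0$. These choices do not
involve the perturbation.

For a base point $\tau\in\sigma$ near $P_0$, the $I_j$ form a basis of the dual of $W$.
By Proposition \ref{depth}, the value of $M$ at $t=f(\tau)$ is also a linear form on
$W$. Hence
$$M=\sum_jR_j(\tau)\,I_j,\qquad R_j=D_j/D,$$
where $D_j$ is obtained from $D$ by replacing the column $I_j(g_i)$ with $M(g_i)$.

The functions $D$ and $D_j$ continue analytically along every path in $\sigma^\circ$.
Along a closed path they are all multiplied by the same constant, namely the
determinant of the induced automorphism of $W$. They have moderate growth by (A3).
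Therefore, near each puncture of $\sigma^\circ$, including infinity, they are
meromorphic functions multiplied by one and the same complex power of the local
coordinate. Thus the $R_j$ are rational. Evaluating at $\gamma$ gives (ii).

\subsection{Real ovals}
The number of atypical values of $f$ is bounded in terms of $\deg f$. For critical
values this follows from B\'ezout's theorem, and for atypical values at infinity see
\cite{jt}. So, for real $f$ of a given degree and real $t_0\notin\Delta$, the quadruples
$$\big(\C^2,\ f^{-1}(\Delta),\ f^{-1}(t_0),\ f^{-1}(t_0)\cap\R^2\big)$$
belong to finitely many semialgebraic families. The parameters are the coefficients of
$f$, the points of $\Delta$, and $t_0$. By Hardt's triviality theorem
\cite[Theorem 9.3.2]{bcr}, such a family contains only finitely many homeomorphism
types.

An oval is an oriented compact component of the last set, and each type has finitely
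many of them. The pairs $(F,\Gamma)$ are determined by the quadruple and the oval. Hence
only finitely many pairs occur, up to isomorphism. Taking the largest of the
corresponding constants proves (iii), and completes the proof of Theorem \ref{main}.
$\Box$

\appendix
\section{Holonomy and iterated integrals}
We list the known results used above.

\medskip\noindent
{\bf (A1)} The loops $g$ in a typical fiber for which ${\cal P}_g=t+O(\e^k)$ form a
normal subgroup of the fundamental group. On this subgroup the coefficient $M(g)$ of
$\e^k$ is additive. It depends only on the free homotopy class of $g$, and not on the
transversal. If $\tilde g$ is obtained by transporting $g$ along a path in
$\C\setminus\Delta$, then ${\cal P}_{\tilde g}=t+O(\e^k)$, and $M(\tilde g)$ is the
analytic continuation of $M(g)$ along this path. See
\cite[Proposition 1 and Theorem 1]{gi}.

\medskip\noindent
{\bf (A2)} Let $S\subset\C^2$ be a smooth connected algebraic curve and $J$ the
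augmentation ideal of $\C[\pi_1(S)]$. The iterated integrals of polynomial one-forms of
lengths $1,\dots,\ell$ vanish on $J^{\ell+1}$ and span the dual of $J/J^{\ell+1}$. This
is Chen's theorem, see \cite{hain}, combined with the fact that polynomial forms span
$H^1(S,\C)$.

\medskip\noindent
{\bf (A3)} Iterated integrals of rational one-forms along a continuous family of loops,
with base points on a line, have moderate growth at their singular points and at
infinity. The same holds for $M_k$. The complex vector space spanned by the
determinations of $M_k$ is finite-dimensional and is the solution space of a Fuchs
equation, so its dimension is $n$. See \cite[section 3]{gav} and \cite{bn}.

In \cite{gav} the form $\omega$ does not depend on $\e$. The extension to (\ref{eq}) is
standard, see \cite{gn,mnop1}, and we recall the reason. We may suppose that
$f_y\not\equiv0$. In the coordinates $x$ and $t=f$ the foliation reads
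$dt/dx=\sum_{i\ge1}\e^i\Phi_i$. The $\Phi_i$ lie in the ring $\C[x,y,1/f_y]$, which is
stable under $\partial/\partial t$. Solving order by order in $\e$ shows that each
coefficient of the holonomy on a line $x={\rm const}$ is a linear combination of
iterated integrals of rational forms.

\section{How large is the order $n$?}
Let $f=p(x)q(y)$, where $p$ and $q$ are real polynomials of degrees $a,b\ge2$ with
simple real roots $x_1<\dots<x_a$ and $y_1<\dots<y_b$. Each of the
$$\mu=(a-1)(b-1)$$
rectangles $\Pi=[x_i,x_{i+1}]\times[y_j,y_{j+1}]$ contains one center, surrounded by
ovals $\gamma_\Pi$, which we orient counterclockwise. We make the generic assumption
that the values $c_\Pi$ of $f$ at the centers are distinct.

The other critical points are the saddles $(x_i,y_j)$ on the level $0$. In
$\P^1\times\P^1$ every fiber meets the lines at infinity transversally, at the $a+b$
points $(x_i,\infty)$ and $(\infty,y_j)$. Hence $\Delta$ consists of $0$ and the
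$c_\Pi$. A typical fiber is connected of genus $\mu$, and $r=2\mu+a+b-1$.

\medskip\noindent
{\bf Theorem B.} {\it Let $\gamma$ be any of the families of ovals $\gamma_\Pi$.
\begin{itemize}
\item[(i)] For every perturbation (\ref{eq}) we have $n\le4\mu$.
\item[(ii)] There is a real $\omega$, independent of $\e$, for which $k=2$ and $n=3\mu$.
In particular $n=27>25=r$ when $a=b=4$.
\item[(iii)] For $f=(x^2-1)(y^2-1)$, the largest order $n$ is $4$ and the largest length
of $M_k$ is $3$.
\end{itemize}}

Part (iii) disproves the conjecture of \cite{mnop3} that the lengths are either at most
$2$ or unbounded. It also excludes the perturbations of length $4$ whose existence is
suggested, without proof, in a remark in \cite[section 3]{mnop2}.

\medskip\noindent
{\bf Proof.} {\em The monodromy.} Take $t_0$ near $0$ and transport all the ovals to
$f^{-1}(t_0)$. The monodromy is generated by the Dehn twists along the $\gamma_\Pi$ and
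by the monodromy $T$ around $0$. The latter is the product of the twists along the
cycles $\delta_e$ which vanish at the saddles $e=(x_i,y_j)$.

Orient $\delta_e$ so that $x$ turns counterclockwise around $x_i$. The loop $\gamma_\Pi$
crosses only the four cycles at its corners. The sign of a crossing records whether
$|x-x_i|$ increases or decreases. It is $+$ at the lower left and upper right corners,
and $-$ at the other two. Consequently, if $\Pi$ and $\Pi'$ have a common side, the
intersection number of $T\gamma_\Pi-\gamma_\Pi$ with $\gamma_{\Pi'}$ is $\pm2$.

Let $G$ be the normal subgroup generated by all the $T^s\gamma_\Pi$, $s\in\Z$. The twist
along $\gamma_{\Pi'}$ multiplies a loop $g$ by conjugates of $\gamma_{\Pi'}^{\pm1}$, one
for each crossing. So $G$ is invariant under the monodromy. Let $k$ be the least order
of ${\cal P}_g-t$ for $g\in G$. By (A1), the twist changes $M(g)$ by
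$\pm\langle g,\gamma_{\Pi'}\rangle M(\gamma_{\Pi'})$. Passing from each rectangle to its
neighbors, we see that the determinations of $M(\gamma)$ span the space
$${\cal M}={\rm span}\,\{T^sM(\gamma_\Pi):\ s\in\Z,\ \mbox{all }\Pi\}.$$
In particular $M(\gamma)\not\equiv0$, so $M(\gamma)=M_k$ and $n=\dim{\cal M}$.

\medskip
{\em A bracket formula.} Fix $\Pi$. We have
$T^s\gamma_\Pi=\delta_0^s\delta_1^s\delta_2^s\delta_3^s\gamma_\Pi$, where the $\delta_i$
are the based vanishing loops at the corners. They are numbered counterclockwise from
the lower left corner and oriented according to the signs above. Write the substitution
by the holonomy of $\delta_i$ as $e^{Y_i}$, where $Y_i\in\e K[[\e]]\,\partial$ is a
formal vector field. Then
$$
e^{sY_0}e^{sY_1}e^{sY_2}e^{sY_3}=1+\e^km(s)\,\partial+O(\e^{k+1}),\qquad
m(s)=(T^s-1)M(\gamma_\Pi).
$$
Each coefficient on the left is a polynomial in $s$. Hence $m$ is a polynomial in $s$,
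and the formula holds for all $s\in\C$.

Differentiate in $s$, then multiply by $e^{-sY_1}e^{-sY_0}$ on the left and by
$e^{-sY_3}e^{-sY_2}$ on the right. We obtain
$$
\Psi(s):=e^{-s\ad Y_1}(Y_0+Y_1)+e^{s\ad Y_2}(Y_2+Y_3)
=\e^k\,\frac{dm}{ds}\,\partial+O(\e^{k+1}).
$$
Put $X=Y_1+Y_2$, $B=Y_2$ and $Z=Y_2+Y_3$. Computing $d\Psi/ds+[Y_1,\Psi]$ gives
\begin{equation}\label{bracket}
\sum_{j\ge0}\frac{s^j}{j!}\,[X,(\ad B)^jZ]
=\e^k\,\frac{d^2m}{ds^2}\,\partial+O(\e^{k+1}).
\end{equation}
These brackets correspond to the commutators which make the orbit depth infinite in
\cite{mnop2}. By (\ref{bracket}) they are all $O(\e^k)$.

\medskip
{\em Proof of (i).} We show that the brackets with $j\ge2$ are $O(\e^{k+1})$. This is
clear if $v(X)+v(Z)\ge k$. Otherwise write $X=\e^{v(X)}X_0$ and put
$\kappa=k-v(X)>v(Z)$. Every formal vector field has the form $\varphi X_0$, and
$[X,\varphi X_0]=O(\e^k)$ means that $\varphi$ is independent of $t$ modulo
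$\e^\kappa$. The cases $j=0,1$ therefore give
$$Z=cX_0+O(\e^\kappa),\qquad[B,Z]=c_1X_0+O(\e^\kappa),\qquad c,c_1\in\C[[\e]],$$
with $v(c)=v(Z)<v(c_1)$. So $[B,Z]=\lambda Z+O(\e^\kappa)$, where
$\lambda=c_1/c\in\e\C[[\e]]$. For $j\ge2$ it follows that
$(\ad B)^jZ=\lambda(\ad B)^{j-1}Z+O(\e^{\kappa+1})$, and hence
$$[X,(\ad B)^jZ]=\lambda\,[X,(\ad B)^{j-1}Z]+O(\e^{k+1})=O(\e^{k+1}).$$
Thus $m$ has degree at most $3$ in $s$. This means that $(T-1)^4M(\gamma_\Pi)=0$ for
every $\Pi$, so $\dim{\cal M}\le4\mu$.

\medskip
{\em Proof of (ii).} Consider the polynomial one-form
$$
\omega=\sum_iA_i(f)\frac{dx}{x-x_i}+\sum_jC_j(f)\frac{dy}{y-y_j},\qquad
A_i,C_j\in t\,\R[t].
$$
Its integral over each oval vanishes, so $k\ge2$. Its integral over $\delta_e$ is
$2\pi\sqrt{-1}\,(A_i-C_j)$. Up to a common non-zero constant factor, the coefficients of
$\e\,\partial$ in $X$, $B$ and $Z$ are therefore
\begin{equation}\label{first}
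C_j-C_{j+1},\qquad A_{i+1}-C_{j+1},\qquad A_{i+1}-A_i .
\end{equation}

Take $A_i=t^i$ and $C_j=t^{(a+1)j}$. The Wronskians of the pairs $(A_i,C_j)$ are non-zero
monomials of distinct degrees. Hence the $\mu$ Wronskians of the pairs
$(A_{i+1}-A_i,\,C_{j+1}-C_j)$ are linearly independent. By (\ref{bracket}) we have $k=2$
and $(T-1)^3{\cal M}=0$, and the $\mu$ functions $(T-1)^2M(\gamma_\Pi)$ are linearly
independent. So $T-1$ has $\mu$ Jordan blocks of size $3$ on ${\cal M}$, and $n=3\mu$.

\medskip
{\em Proof of (iii).} Here $\mu=1$, so $n\le4$. Take the perturbation of \cite{mnop2},
$$A_1=t^2+2t,\quad A_2=t^2+t,\quad C_1=0,\quad C_2=t .$$
It is proved there that $k=3$ and that $M_3$ has length $3$. The functions (\ref{first})
are $-t,\ t^2,\ -t$, and $[t\partial,[t^2\partial,t\partial]]\ne0$. Hence $m$ is cubic,
and the functions $(T-1)^iM_3$, $0\le i\le3$, are linearly independent. So $n=4$.

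It remains to bound the length for an arbitrary perturbation. Every $g\in\Gamma$ is a
product of conjugates of the loops $(T^s\gamma)^{\pm1}$. By the proof of (i), for
$q\in V$ we have
$$M(q)=\sum_{i=0}^3c_i(q)\,(T-1)^iM_k,$$
with constants $c_i(q)$ that do not depend on the perturbation. Let $q\in V\cap J^4$. For
the perturbation above $M(q)=0$ by (\ref{leading}), because $k=3$. Therefore all the
$c_i(q)$ vanish, and $M(q)=0$ for every perturbation. Thus section \ref{slength} applies
with $\ell=3$. $\Box$

\medskip
The last example shows that, for complex loops, the constant $N$ must depend on the loop.

\medskip\noindent
{\bf Example.} Let $f=y^2-x^3+3x$ and $\omega=y\,dx$. Let $\alpha$ and $\beta$ be the
cycles vanishing at the saddle and at the center, and let $I_\alpha,I_\beta$ be the
periods of $\omega$. For $k\ge2$ take the commutator
$\gamma=(\alpha,(\alpha,\dots(\alpha,\beta)\dots))$, in which $\alpha$ occurs $k-1$
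times. The holonomy is $t+O(\e^k)$, and
$$M_k\,\partial=\pm(\ad I_\alpha\partial)^{k-2}\,[I_\alpha\partial,I_\beta\partial].$$
This vanishes only if $I_\beta/I_\alpha$ is a polynomial in $\theta=\int dt/I_\alpha$.
That is impossible: near the saddle value $c$, the function $\theta$ grows like
$\log|t-c|$, while $I_\beta/I_\alpha$ grows like $1/|t-c|$.

The monodromy group of the periods is $SL(2,\Z)$, and it fixes
$[I_\alpha\partial,I_\beta\partial]$. So the determinations of $M_k$ span a non-zero
quotient of the irreducible representation ${\rm Sym}^{k-2}\C^2$. Hence $n=k-1$, which is
unbounded although $f$ and $\omega$ are fixed.

\begin{thebibliography}{99}
\bibitem{adh} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, {\it Asymptotic
Differential Algebra and Model Theory of Transseries}, Ann. of Math. Studies 195,
Princeton, 2017.
\bibitem{bn} S. Benditkis, D. Novikov, On the number of zeros of Melnikov functions,
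{\it Ann. Fac. Sci. Toulouse Math.} 20 (2011); arXiv:1007.0672.
\bibitem{bcr} J. Bochnak, M. Coste, M.-F. Roy, {\it Real Algebraic Geometry}, Springer,
1998.
\bibitem{cl} R. Cluckers, L. Lipshitz, Fields with analytic structure, {\it J. Eur.
Math. Soc.} 13 (2011); arXiv:0908.2376.
\bibitem{gav} L. Gavrilov, Higher order Poincar\'e-Pontryagin functions and iterated
path integrals, {\it Ann. Fac. Sci. Toulouse Math.} 14 (2005); arXiv:math/0403284.
\bibitem{gi} L. Gavrilov, I. D. Iliev, The displacement map associated to polynomial
unfoldings of planar Hamiltonian vector fields, {\it Amer. J. Math.} 127 (2005);
arXiv:math/0305301.
\bibitem{gn} L. Gavrilov, D. Novikov, On the finite cyclicity of open period annuli,
{\it Duke Math. J.} 152 (2010); arXiv:0807.0512.
\bibitem{hain} R. Hain, The geometry of the mixed Hodge structure on the fundamental
group, {\it Proc. Sympos. Pure Math.} 46, Part 2 (1987), 247--282.
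\bibitem{jt} Z. Jelonek, M. Tib\u ar, Bifurcation locus and branches at infinity of a
polynomial $f:\C^2\to\C$, {\it Math. Ann.} 361 (2015); arXiv:1401.6544.
\bibitem{mnop1} P. Marde\v si\'c, D. Novikov, L. Ortiz-Bobadilla, J. Pontigo-Herrera,
Bounding the length of iterated integrals of the first nonzero Melnikov function,
{\it Moscow Math. J.} 18 (2018), 367--386.
\bibitem{mnop2} P. Marde\v si\'c, D. Novikov, L. Ortiz-Bobadilla, J. Pontigo-Herrera,
Infinite orbit depth and length of Melnikov functions, {\it Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire} 36 (2019); arXiv:1907.09627.
\bibitem{mnop3} P. Marde\v si\'c, D. Novikov, L. Ortiz-Bobadilla, J. Pontigo-Herrera,
Nilpotence of orbits under monodromy and the length of Melnikov functions,
arXiv:2401.05229.
\bibitem{mnop4} P. Marde\v si\'c, D. Novikov, L. Ortiz-Bobadilla, J. Pontigo-Herrera,
Noetherianity and length of Melnikov functions, arXiv:2512.20045.
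\bibitem{sca} T. Scanlon, A model complete theory of valued $D$-fields, {\it J. Symbolic
Logic} 65 (2000), 1758--1784.
\end{thebibliography}
\end{document}
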